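\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{mathrsfs, bm, amssymb, mathtools, ytableau, tikz, a4wide}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theor1}{Theorem 1}
\newtheorem*{theor2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\mito}{\mathrm{mitosis}^\top}
\newcommand{\start}{\mathrm{start}^\top}
\newcommand{\Cr}[2]{\draw (#1,#2+.5)--(#1+1,#2+.5) (#1+.5,#2)--(#1+.5,#2+1);}
\newcommand{\El}[2]{\draw (#1,#2+.5) arc(-90:0:.5) (#1+.5,#2) arc(180:90:.5);}
\newcommand{\Rel}[2]{\draw (#1,#2+.5) arc(90:0:.5) (#1+.5,#2+1) arc(180:270:.5);}

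\begin{document}
\title{A direct proof of the mitosis recursion for skew pipe dreams in type C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skew pipe dreams index the components of semi-toric degenerations of Schubert varieties in type C.
Fujita--Nishiyama characterized those belonging to a given Schubert variety by a path model, and showed that they are generated both by ladder moves and by skew mitosis operators.
Their proof of the mitosis recursion compares generating polynomials on an enlarged diagram.
In this paper, we give a short proof of these results in which the parent of a skew pipe dream under mitosis is written down explicitly.
The proof encodes skew pipe dreams by words in three letters and rests on four local relations among pipes.
\end{abstract}
\maketitle
\ytableausetup{smalltableaux}
\tableofcontents

\section{Introduction}

When a flag variety degenerates to a toric variety, a Schubert variety may break into several toric pieces.
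Listing the pieces is a combinatorial problem, and its solution gives a concrete model of the Schubert class.
For Gelfand--Tsetlin polytopes in type $A$, the pieces are indexed by reduced pipe dreams (see \cite{KoM, KST}).
The reduced pipe dreams of a permutation can be generated by the ladder moves of Bergeron--Billey \cite{BerBil}, and also by the mitosis operators of Knutson--Miller \cite{KnM, Mil}.
The aim of this paper is to give a simple proof of the corresponding statements in type $C$.

Let $W$ be the Weyl group of $Sp_{2n}(\mathbb{C})$, and $N \coloneqq n^2$ the length of its longest element.
A \emph{skew pipe dream} is a subset of a shifted Young diagram $SY_n$ with $N$ boxes.
Kiritchenko \cite{Kir} defined mitosis operators $\mito_j$ on skew pipe dreams.
Fujita \cite{Fuj} used related operators $M_j$ to construct a set $\mathscr{M}(w)$ of skew pipe dreams for each $w \in W$, and proved that it indexes the components of a semi-toric limit of the Schubert variety $X_w$.
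Fujita--Nishiyama \cite{FN} then attached to every skew pipe dream $D$ a diagram of pipes with self-crossings, from which one reads a signed permutation $w_D \in W$.
Let $RSP(w)$ be the set of skew pipe dreams of smallest cardinality among those with $w_D = w$; its elements are called \emph{reduced}.
The first result that we reprove is the following.

\begin{theor1}[{\cite[Theorem 1]{FN}; see Theorems \ref{t:ladder} and \ref{t:mitosis}}]
For every $w \in W$, we have $\mathscr{M}(w) = RSP(w)$, and all elements of this set have cardinality $N - \ell(w)$.
\end{theor1}

The set $\mathscr{M}(w)$ has a distinguished left-justified element $D(w)$.
Write $\mathscr{L}(D(w))$ for the set of skew pipe dreams reachable from it by ladder moves.
The second result describes how $\mathscr{M}(w)$ is generated.

\begin{theor2}[{\cite[Theorems 2 and 5.1]{FN}; see Theorem \ref{t:mitosis}}]
For every $w \in W$, ladder moves preserve $\mathscr{M}(w)$.
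If $\ell(ws_j) > \ell(w)$, then $\mathscr{M}(ws_j) = M_j(\mathscr{M}(w)) = \mito_j(\mathscr{M}(w))$.
For every reduced word $(j_1, \ldots, j_\ell)$ for $w$, we have
\[\mathscr{L}(D(w)) = \mathscr{M}(w) = M_{j_\ell} \cdots M_{j_1}(SY_n) = \mito_{j_\ell} \cdots \mito_{j_1}(SY_n).\]
\end{theor2}

The main difficulty is to show that mitosis produces \emph{every} element of $RSP(ws_j)$.
In \cite[Lemmas 5.5--5.11]{FN}, this is done by counting: a box is added to $SY_n$, an involution shows that several generating polynomials are symmetric, and a divided difference is computed in two ways.
We replace all of this by a formula for the parent.
The part of a skew pipe dream on which $\mito_j$ acts is recorded as a word in letters $\sA, \sB, \sO$.
The word of an element of $RSP(ws_j)$ can neither begin with $\sA$ nor contain $\sB\sA$, since in either case we could remove crossings and obtain a diagram too small for its signed permutation.
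It therefore begins with $\sB^a\sO$ for some $a \geq 0$, and the parent is given by the substitution
\begin{equation}\label{eq:parent}
\sB^a \sO \longmapsto \sA^{a+1}.
\end{equation}
The properties of the path model needed for this, and for Theorem 1, all follow from the four relations \eqref{eq:relations}.
Beyond the definitions, we use only textbook facts on $W$.

We now describe what is taken from earlier work.
The path model is that of \cite{FN}, where the assertions of our Lemma \ref{l:local} are checked on separate pictures.
Straightening by inverse ladder moves, which we use for Theorem \ref{t:ladder}, goes back to \cite{BerBil} and is also the method of \cite[Theorem 4.5]{FN}.
The arrangement of boxes into pairs is the two-row mitosis of Kiritchenko \cite{Kir2}, and the idea of ignoring completely filled pairs is Miller's \cite[Definition 11]{Mil}.
Sliding an auxiliary crossing along two strands is the familiar train argument for the Yang--Baxter equation; see \cite{FK} for pipe dreams and \cite{BS} for models with U-turns.
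The counting argument of \cite{FN} is modeled on Miller's proof in type $A$ \cite[Theorem 15]{Mil}.
Both proofs observe that distinct parents have distinct offspring, but to our knowledge the substitution \eqref{eq:parent} has not been used to show that a parent exists.

Section 2 fixes notation for signed permutations.
Section 3 defines ladder moves and mitosis operators and translates them into words.
Section 4 treats the path model, and Section 5 proves the mitosis recursion.

\section{Basic definitions on signed permutations}

In this section, we collect the facts on $W$ that we need; see \cite[Sections 2.3 and 8.1]{BjoBre}.
Fix $n \geq 2$.
We regard $W$ as the group of permutations $w$ of $\{\pm 1, \ldots, \pm n\}$ satisfying $w(-i) = -w(i)$.
It is a Coxeter group with simple reflections $s_1, \ldots, s_n$ and length function $\ell$.
Right multiplication by $s_1$ changes the sign of $w(1)$, and right multiplication by $s_j$ for $j \geq 2$ exchanges $w(j-1)$ and $w(j)$.

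The subgroup $W_m \coloneqq \langle s_1, \ldots, s_m \rangle$ has order $2^m m!$, where $W_0 \coloneqq \{e\}$.
Call $(m, \ldots, 2, 1, 2, \ldots, m)$ the \emph{$m$-th block}, and let
\[{\bm i}_C = (i_1, \ldots, i_N) \coloneqq (1,\ 2, 1, 2,\ \ldots,\ n, \ldots, 2, 1, 2, \ldots, n)\]
be the concatenation of the $n$ blocks.
The first $m$ blocks form a reduced word for the longest element of $W_m$.
For each $u \in W_m$, this longest element also has a reduced word ending in a reduced word for $u$.

For $w \in W$, let ${\bm k}_w$ be the lexicographically smallest increasing sequence $(k_1, \ldots, k_\ell)$ such that $(i_{k_1}, \ldots, i_{k_\ell})$ is a reduced word for $w$.
The following fact is known, and we include a proof for completeness.

\begin{lem}[{cf.\ \cite[Proposition 6.3]{Fuj}}]\label{l:segments}
The sequences ${\bm k}_w$, $w \in W$, are exactly those which select an initial segment, possibly empty, from each block.
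\end{lem}

\begin{proof}
Let $C_m$ be the set of products of the $2m$ initial segments of the $m$-th block.
For these products $c$, the value $c^{-1}(m)$ runs through $m, \ldots, 1, -1, \ldots, -m$.
Hence $C_m$ represents the $2m$ cosets in $W_{m-1} \backslash W_m$.
A reduced word for $u \in W_{m-1}$ followed by such a segment is reduced.
Indeed, this holds for the longest element of $W_{m-1}$ because ${\bm i}_C$ is reduced, and the general case follows by passing to a suffix.
Thus the choices of segments correspond bijectively to the elements $w = c_1 \cdots c_n$ of $W$, where $c_m \in C_m$, each choice ${\bm k}$ gives a reduced word for its $w$, and
\begin{equation}\label{eq:additive}
\ell(u c_{m+1} \cdots c_n) = \ell(u) + \ell(c_{m+1} \cdots c_n) \quad \text{for all } u \in W_m.
\end{equation}
Suppose that ${\bm k}_w \neq {\bm k}$, and let $r$ be the first entry of ${\bm k}_w$ at which they differ.
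Then $r$ is a position skipped by ${\bm k}$, say in the $m$-th block, and the common entries before it have product $c_1 \cdots c_m$.
Hence $c_{m+1} \cdots c_n$ has a reduced word beginning with $i_r \leq m$.
This contradicts \eqref{eq:additive} for $u = s_{i_r}$.
\end{proof}

\section{Skew pipe dreams and skew mitosis operators}

In this section, we state the definitions of \cite[Section 3]{FN}, which come from \cite{Kir, Fuj}, and express them by words.
A \emph{skew pipe dream} is a subset $D$ of
\[SY_n \coloneqq \{(p, q) \in \mathbb{Z}^2 \mid 1 \leq p \leq n,\ p \leq q \leq 2n-p\},\]
where $p$ is the row, counted from the top, and $q$ is the column.
Boxes in $D$ are marked with $+$, and the others are called empty.
Number the boxes as $(p_1, q_1), \ldots, (p_N, q_N)$, going through the rows from bottom to top and through each row from right to left.
Then $i_k = |q_k - n| + 1$, and the rows correspond to the blocks of ${\bm i}_C$.
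Set
\[D(w) \coloneqq SY_n \setminus \{(p_k, q_k) \mid k \text{ is an entry of } {\bm k}_w\},\]
so that $|D(w)| = N - \ell(w)$.
By Lemma \ref{l:segments}, the $D(w)$ are exactly the \emph{left-justified} skew pipe dreams, that is, those in which no empty box has a $+$ immediately to its right.

We call the pair $(p_k, q_k), (p_k, q_k+1)$ a \emph{rung of type $i_k$}, and these two boxes its \emph{first} and \emph{second} box.
The rungs of type $j$ are those whose first box lies in column $n-j+1$ or $n+j-1$.
They are pairwise disjoint, and we order them by decreasing $k$, that is, from top to bottom and from left to right.
The second box of the last one lies outside $SY_n$ and is regarded as empty; all their other boxes lie in $SY_n$.
In a skew pipe dream, each rung is in one of four states:
\[\sO = \begin{ytableau} \mbox{} & \mbox{} \end{ytableau}\,, \qquad
\sA = \begin{ytableau} + & \mbox{} \end{ytableau}\,, \qquad
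\sB = \begin{ytableau} \mbox{} & + \end{ytableau}\,, \qquad
\sF = \begin{ytableau} + & + \end{ytableau}\,.\]

\begin{defi}
Suppose that consecutive rungs of type $j$ have states $\sO\sF^r\sA$, where $r \geq 0$, and let $(p, q)$ be the first box of the last of them.
The \emph{ladder move} $L_{p,q}$, said to be of type $j$, changes these states to $\sB\sF^r\sO$.
We write $\mathscr{L}(D)$ for the set of all results of sequences of ladder moves on $D$, including $D$ itself.
\end{defi}

\begin{defi}\label{d:mitosis}
Consider the earliest rung of type $j$ whose second box is empty in $D$.
If its first box, or the first box of an earlier rung of type $j$, is empty, then $M_j(D) \coloneqq \emptyset$ and $\mito_j(D) \coloneqq \emptyset$.
Otherwise, remove the $+$ from its first box.
Then $M_j(D)$ consists of all results of subsequent sequences of ladder moves of type $j$.
The subset $\mito_j(D)$ is obtained by permitting only those $L_{p,q}$ of type $j$ for which $p$ is less than
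\[\start_j(D) \coloneqq \min\bigl(\{t \mid (t, n-j+1) \in SY_n \setminus D\} \cup \{t+1 \mid (t, n+j-1) \in SY_n \setminus D\} \cup \{n-j+2\}\bigr).\]
Both operators extend to sets of skew pipe dreams by taking unions.
For ${\bm k}_w = (k_1, \ldots, k_\ell)$, we put $\mathscr{M}(w) \coloneqq M_{i_{k_\ell}} \cdots M_{i_{k_1}}(SY_n)$.
\end{defi}

Let $\omega_j(D)$ be the word obtained by listing the states of the rungs of type $j$ in order and omitting every $\sF$.
Since the last rung has an empty second box, \emph{this word is nonempty and does not end in $\sB$}.
A substitution in $\omega_j(D)$ will mean the operation on $D$ that changes the states of the corresponding rungs and nothing else.
Any word of the same length not ending in $\sB$ can be obtained in this way.
In particular, the ladder moves of type $j$ are the substitutions $\sO\sA \mapsto \sB\sO$.

\begin{lem}\label{l:words}
Write $\omega_j(D) = \sA^m U$, where $U$ does not begin with $\sA$.
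If $m = 0$, then $M_j(D) = \mito_j(D) = \emptyset$.
If $m \geq 1$, then the removal in Definition \ref{d:mitosis} changes the first letter to $\sO$, and $\mito_j(D)$ consists of the results of the substitutions
\[\sA^m U \longmapsto \sB^a \sO \sA^{m-1-a} U, \qquad 0 \leq a < m.\]
\end{lem}

\begin{proof}
A $+$ is removed exactly when the earliest rung not in state $\sF$ is in state $\sA$, and the word then becomes $\sO\sA^{m-1}U$.
It remains to see that the permitted ladder moves are those within the first $m$ letters, since these can only carry the $\sO$ to the right one step at a time.

If $U$ is empty, then $\start_j(D) = n-j+2$ and all moves of type $j$ are permitted.
Otherwise, the first letter of $U$ belongs to the earliest rung whose first box $(p^\ast, q^\ast)$ is empty.
Then $\start_j(D)$ equals $p^\ast$ if $q^\ast = n-j+1$, and $p^\ast + 1$ if not.
In both cases, the inequality $p < \start_j(D)$ holds for all earlier rungs and fails for all later ones.
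No move starts at $(p^\ast, q^\ast)$ itself, because moves of type $j$ never fill a first box.
\end{proof}

\begin{ex}\label{ex:words}
Let $n = 3$ and
\[D = \begin{ytableau}
+ & + & + & \mbox{} & + \\
\none & \mbox{} & + & \mbox{} & \none \\
\none & \none & \mbox{} & \none & \none
\end{ytableau}.\]
Then $\omega_1(D) = \sA\sA\sO$, $\omega_2(D) = \sB\sB\sO$, and $\omega_3(D) = \sA$.
Hence $\mito_2(D) = \emptyset$, while the words $\sO\sA\sO$ and $\sB\sO\sO$ give
\[\mito_1(D) = \left\{\begin{ytableau}
+ & + & \mbox{} & \mbox{} & + \\
\none & \mbox{} & + & \mbox{} & \none \\
\none & \none & \mbox{} & \none & \none
\end{ytableau},\ \begin{ytableau}
+ & + & \mbox{} & + & + \\
\none & \mbox{} & \mbox{} & \mbox{} & \none \\
\none & \none & \mbox{} & \none & \none
\end{ytableau}\right\}.\]
\end{ex}

\section{The path model and ladder moves}

In this section, we determine how $w_D$ responds to substitutions and use this to describe $RSP(w)$.
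The path model $\mathscr{G}(D)$ of \cite[Definitions 4.2 and 4.3]{FN} is built as follows.

Append the empty box $(p, 2n-p+1)$ to the $p$-th row of $SY_n$ for each $p$.
Then fold the row in half, placing the box $(p, q)$ at position $(2p-1, q)$ if $q \leq n$, and at position $(2p, 2n+1-q)$ if $q > n$.
Rows $2p-1$ and $2p$ now both occupy columns $p, \ldots, n$, and we join their right ends by a U-turn.
Strands run upward in columns, to the right in odd rows, and to the left in even rows.
In a box of $D$, the two strands go straight and cross.
In an empty box, they do not cross: the strand arriving horizontally turns upward, and the strand arriving from below turns along the row.

The appended box at $(2p, p)$ contains an isolated arc from the bottom of column $p$ to the left end of row $2p$.
Hence the strand entering at the left end of an odd row must leave at the top of a column.
These $n$ strands are the \emph{pipes}; closed loops may also occur, but they are not pipes.
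As in \cite[Figure 4.1]{FN}, we number the pipes from the bottom, so that the $k$-th pipe $P_k$ enters in row $2(n-k)+1$.

\begin{defi}
If $P_k$ leaves at the top of column $n+1-j$, then we set $w_D(j) \coloneqq k$ when $P_k$ has an odd number of self-crossings, and $w_D(j) \coloneqq -k$ when it has an even number.
This defines $w_D \in W$.
\end{defi}

For instance, the skew pipe dream of Example \ref{ex:words} has $(w_D(1), w_D(2), w_D(3)) = (3, -2, 1)$.
The goal of this section is the next theorem.
It also shows that the two definitions of reducedness in \cite{FN}, by minimality and by the equality $|D| = N - \ell(w_D)$, agree.

\begin{thm}\label{t:ladder}
Every skew pipe dream $D$ satisfies
\begin{equation}\label{eq:bound}
|D| \geq N - \ell(w_D).
\end{equation}
For every $w \in W$, we have
\[RSP(w) = \{D \mid w_D = w,\ |D| = N - \ell(w)\} = \mathscr{L}(D(w)).\]
\end{thm}

We need two lemmas.
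The first contains all the reasoning about pieces of pipes.

\begin{lem}\label{l:local}
Let $D$ be a skew pipe dream, and $1 \leq j \leq n$.
\begin{enumerate}
\item[(i)] The substitutions $\sO\sA \leftrightarrow \sB\sO$ and $\sB\sA \leftrightarrow \sO\sO$ in $\omega_j(D)$ preserve $w_D$.
\item[(ii)] The substitution $\sA \leftrightarrow \sO$ in the first letter of $\omega_j(D)$ changes $w_D$ to $w_D s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
After folding, the rungs of type $j$ form a vertical stack starting at the top of $\mathscr{G}(D)$.
For $j \geq 2$, the $t$-th rung occupies columns $n-j+1$ and $n-j+2$ of row $t$.
For $j = 1$, it occupies rows $2t-1$ and $2t$ of column $n$, and we include the U-turn in it.
In either case, the horizontal direction leads through the first box and then through the second.

Let $h$ and $h'$ be the horizontal entrance and exit of a rung.
For $j \geq 2$, let $x, x'$ be the bottom and top of its first box, and $y, y'$ those of its second box.
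For $j = 1$, let $x, x'$ be the bottom and top of the rung.
Naming arcs by their endpoints, we obtain the following table (see Figure \ref{f:rungs}).
\[\begin{array}{c|l|l|l|l}
& \text{arcs, } j \geq 2 & \text{crossings, } j \geq 2 & \text{arcs, } j = 1 & \text{crossings, } j = 1 \\ \hline
\sO & hx',\ xy',\ yh' & \text{none} & hx',\ xh' & \text{none} \\
\sA & hy',\ xx',\ yh' & hy' \text{ with } xx' & hx',\ xh' & hx' \text{ with itself} \\
\sB & hx',\ xh',\ yy' & xh' \text{ with } yy' & hx',\ xh' & xh' \text{ with itself} \\
\sF & hh',\ xx',\ yy' & hh' \text{ with } xx' \text{ and } yy' & hh',\ xx' & hh' \text{ with } xx' \text{ twice}
\end{array}\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62, thick, font=\small]
\node at (1,2.4) {$\sO$}; \node at (6,2.4) {$\sA$};
\node at (10,2.4) {$\sB$}; \node at (14,2.4) {$\sF$};
\node at (-3,.5) {$j \geq 2$};
\El{0}{0}\El{1}{0} \Cr{5}{0}\El{6}{0} \El{9}{0}\Cr{10}{0} \Cr{13}{0}\Cr{14}{0}
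\node[left] at (0,.5) {$h$}; \node[right] at (2,.5) {$h'$};
\node[below] at (.5,0) {$x$}; \node[below] at (1.5,0) {$y$};
\node[above] at (.5,1) {$x'$}; \node[above] at (1.5,1) {$y'$};
\node at (-3,-3) {$j = 1$};
\El{0}{-3}\Rel{0}{-4} \Cr{5}{-3}\Rel{5}{-4} \El{9}{-3}\Cr{9}{-4} \Cr{13}{-3}\Cr{13}{-4}
\foreach \u in {1,6,10,14} {\draw (\u,-2.5) arc(90:-90:.5);}
\node[left] at (0,-2.5) {$h$}; \node[left] at (0,-3.5) {$h'$};
\node[below] at (.5,-4) {$x$}; \node[above] at (.5,-2) {$x'$};
\end{tikzpicture}
\caption{The four states of a rung. For $j \geq 2$, rungs in even rows are the mirror images of those shown.}\label{f:rungs}
\end{figure}

Define a \emph{twist} $\sX$ to be a crossing of the two vertical strands of the stack if $j \geq 2$, and a small curl with one self-crossing in its single vertical strand if $j = 1$.
We allow twists to be inserted above or below rungs.
The rule defining $w_D$ still assigns a signed permutation to the resulting diagram.

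Write two pieces of a diagram as equivalent, using $\sim$, if their arcs join the same endpoints and corresponding pairs of arcs cross the same number of times modulo $2$.
Here an arc may be paired with itself, and closed loops lying within a piece are disregarded.
Replacing a piece by an equivalent one preserves the endpoints of every pipe and the parity of its number of self-crossings, so it preserves the signed permutation.
Reading products from top to bottom, we have
\begin{equation}\label{eq:relations}
\sA \sim \sX\sO, \qquad \sB \sim \sO\sX, \qquad \sX\sF \sim \sF\sX, \qquad \sX\sX \sim 1,
\end{equation}
where $1$ denotes straight vertical strands.
Indeed, for $j \geq 2$, the table shows that $\sA$ arises from $\sO$ by crossing the two top ends, and $\sB$ by crossing the two bottom ends.
Both $\sX\sF$ and $\sF\sX$ consist of arcs $hh', xy', yx'$ which cross pairwise once.
For $j = 1$, the state $\sA$ arises from $\sO$ by adding a self-crossing to the arc through $x'$, and $\sB$ by adding one to the arc through $x$.
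Both $\sX\sF$ and $\sF\sX$ arise from $\sF$ by adding a self-crossing to $xx'$.
The relation $\sX\sX \sim 1$ is clear in both cases.

From \eqref{eq:relations}, we get for all $r \geq 0$
\[\sO\sF^r\sA \sim \sO\sX\sF^r\sO \sim \sB\sF^r\sO, \qquad
\sB\sF^r\sA \sim \sO\sX\sX\sF^r\sO \sim \sO\sF^r\sO, \qquad
\sF^r\sA \sim \sX\sF^r\sO.\]
The first two relations prove (i).
By the third, the substitution in (ii) amounts to a twist at the very top of the diagram.
For $j \geq 2$, this twist exchanges the exits of two different pipes and creates no self-crossing, so it exchanges $w_D(j-1)$ and $w_D(j)$.
For $j = 1$, it changes the sign of $w_D(1)$.
This proves (ii).
\end{proof}

\begin{lem}\label{l:bottom}
For every $w \in W$, we have $w_{D(w)} = w$.
\end{lem}

\begin{proof}
In $\mathscr{G}(SY_n)$, the pipe $P_k$ runs along row $2p-1$, where $p = n+1-k$, returns along row $2p$, and then goes up column $p$.
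It crosses itself once, so $w_{SY_n} = e$.
Now remove the boxes $(p_k, q_k)$ for the entries $k$ of ${\bm k}_w$ in increasing order.
Just before $(p_k, q_k)$ is removed, all boxes numbered $k$ or more are filled, and the box to its right is empty by Lemma \ref{l:segments}.
Thus the removal changes the first letter of the word $\omega_{i_k}$ from $\sA$ to $\sO$.
By Lemma \ref{l:local}~(ii), it multiplies the signed permutation on the right by $s_{i_k}$.
The product of these reflections is $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ladder}]
Ladder moves preserve $|D|$, and they preserve $w_D$ by Lemma \ref{l:local}~(i).
Hence Lemma \ref{l:bottom} shows that every $D \in \mathscr{L}(D(w))$ has $w_D = w$ and $|D| = N - \ell(w)$.

Conversely, let $D$ be any skew pipe dream with $w_D = w$.
If $D$ is not left-justified, then some $\omega_j(D)$ contains $\sB$.
As this word does not end in $\sB$, it contains $\sB\sO$ or $\sB\sA$.
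Apply the inverse ladder move $\sB\sO \mapsto \sO\sA$ or the deletion $\sB\sA \mapsto \sO\sO$.
Both preserve $w_D$ by Lemma \ref{l:local}~(i), and both decrease $\sum_{(p_k, q_k) \in D} k$.
Repeating this, we reach a left-justified skew pipe dream, which is $D(w)$ by Lemma \ref{l:bottom}.
If $d$ deletions were used, then $|D| = N - \ell(w) + 2d$.
This gives \eqref{eq:bound}.
If equality holds, then only inverse ladder moves were used, and so $D \in \mathscr{L}(D(w))$.
\end{proof}

\section{Mitosis recursion for reduced skew pipe dreams}

In this section, we invert the mitosis operators.
Together with Theorem \ref{t:ladder}, the following statement gives Theorems 1 and 2.

\begin{thm}\label{t:mitosis}
Let $w \in W$.
If $\ell(ws_j) > \ell(w)$, then
\begin{equation}\label{eq:recursion}
RSP(ws_j) = M_j(RSP(w)) = \bigsqcup_{D \in RSP(w)} \mito_j(D).
\end{equation}
For every reduced word $(j_1, \ldots, j_\ell)$ for $w$, we have
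\[\mathscr{L}(D(w)) = RSP(w) = \mathscr{M}(w) = M_{j_\ell} \cdots M_{j_1}(SY_n) = \mito_{j_\ell} \cdots \mito_{j_1}(SY_n).\]
\end{thm}

The key point is that minimality determines how the word of a reduced skew pipe dream begins.

\begin{lem}\label{l:prefix}
If $\ell(ws_j) > \ell(w)$ and $E \in RSP(ws_j)$, then $\omega_j(E)$ begins with $\sB^a\sO$ for some $a \geq 0$.
\end{lem}

\begin{proof}
We have $|E| = N - \ell(w) - 1$.
If $\omega_j(E)$ began with $\sA$, then Lemma \ref{l:local}~(ii) would give a skew pipe dream for $w$ of cardinality $N - \ell(w) - 2$, contrary to \eqref{eq:bound}.
If it contained $\sB\sA$, then Lemma \ref{l:local}~(i) would give a skew pipe dream for $ws_j$ smaller than $E$.
Since the word does not end in $\sB$, it has a first letter different from $\sB$, and this letter must be $\sO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mitosis}]
Let $D$ be any skew pipe dream, and $E \in M_j(D)$.
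By Lemma \ref{l:words}, we obtain $E$ from $D$ by changing the first letter of $\omega_j(D)$ from $\sA$ to $\sO$ and applying ladder moves.
Hence Lemma \ref{l:local} gives $w_E = w_D s_j$, and clearly $|E| = |D| - 1$.
Since $\ell(ws_j) = \ell(w) + 1$, Theorem \ref{t:ladder} yields
\begin{equation}\label{eq:iff}
D \in RSP(w) \iff E \in RSP(ws_j).
\end{equation}
In particular, $\mito_j(RSP(w)) \subseteq M_j(RSP(w)) \subseteq RSP(ws_j)$.

Now take any $E \in RSP(ws_j)$, and write $\omega_j(E) = \sB^a \sO V$ by Lemma \ref{l:prefix}.
Define $D$ by the substitution
\[\sB^a \sO V \longmapsto \sA^{a+1} V.\]
By Lemma \ref{l:words}, we have $E \in \mito_j(D)$, and $D$ is the only skew pipe dream with this property.
By \eqref{eq:iff}, it belongs to $RSP(w)$.
This proves \eqref{eq:recursion}.

Finally, $RSP(e) = \{SY_n\}$ by Theorem \ref{t:ladder}.
Applying \eqref{eq:recursion} along a reduced word for $w$, we find that both iterated operators send $SY_n$ to $RSP(w)$.
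The reduced word selected by ${\bm k}_w$ gives $\mathscr{M}(w) = RSP(w)$, and this set equals $\mathscr{L}(D(w))$ by Theorem \ref{t:ladder}.
\end{proof}

\end{document}
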